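# A short proof of the Brüdern–Soundararajan theorem on totients of polynomial values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brüdern and Soundararajan proved that the greatest common divisor of the numbers φ(f(n)) is bounded by an absolute constant for primitive quadratic polynomials f. They deduced this by finding almost-prime values of f with no prime factor ≡ 1 (mod h). We give a short proof of both results. It uses no Selberg sieve, no contour integration, and neither Tóth's theorem nor Weil's bound. It also applies to every product of linear and quadratic polynomials.

## 1. Introduction

For a primitive polynomial $f\in\mathbb Z[t]$ of degree $k\ge1$, put
$$\mathcal G(f)=\gcd\{\phi(|f(n)|):n\in\mathbb N,\ f(n)\ne0\}.$$
We may always assume that the leading coefficient is positive. Venkataramana asked whether $\mathcal G(f)$ is bounded in terms of $k$.

**Previous results.** As recounted in [BS], for linear $f$ Serre proved $\mathcal G(f)\mid8$ and Venkataramana proved $\mathcal G(f)\mid4$. The best results I know in higher degree are those of Brüdern and Soundararajan [BS]. They answered the question under Schinzel's Hypothesis H (their Theorem 1), and unconditionally for products of linear polynomials (Theorem 2).

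Their main unconditional result is the case of irreducible quadratics (Theorem 3). It follows from their Theorem 4, which also answers a question of Calegari about prime factors of $n^2+1$. I know of no other proof of these two theorems.

**Results of this paper.**

**Theorem A.** *For every $k\ge1$ there are $\delta>0$ and $h_0\in\mathbb N$ with the following property. Let $f\in\mathbb Z[t]$ be a product of linear and quadratic polynomials, of degree at most $k$ and with no fixed prime divisor. If $h>h_0$, then for infinitely many $n$ every prime factor $p$ of $f(n)$ satisfies*
$$p>n^\delta\qquad\text{and}\qquad p\not\equiv1\pmod h .$$

**Theorem B.** *If $f$ is primitive of degree $k$ and is a product of linear and quadratic polynomials, then*
$$\mathcal G(f)\ \text{ divides }\ \phi(k!)\operatorname{lcm}(1,\dots,h_0)^{\lceil (k+1)/\delta\rceil}.$$

For irreducible quadratics these give Theorems 4 and 3 of [BS] at full strength, with absolute constants. Theorem B also gives the boundedness assertion of their Theorem 2. The extension to arbitrary products of linear and quadratic factors appears to be new.

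For completeness, §5 also proves their conditional Theorem 1, by a condensed form of their argument. I do not revisit the additional assertion in their Theorem 2 that no prime above $2k+1$ divides $\mathcal G(f)$ when $f$ splits.

**What is simpler.** As in [BS], we sift out small primes and switch from a large prime factor to its cofactor. In the quadratic case, [BS] then treat three ranges of primes separately. Their middle range needs an optimised Selberg sieve, an asymptotic formula proved with Perron's formula and convexity bounds for $L$-functions, and Tóth's estimate [T] for Weyl sums. We make three changes.

1. **One range.** We count all divisors up to the square root of the value in a given class modulo $h$, without using their primality.
2. **No asymptotic evaluation of the main term.** By positivity we can sum over *all* smooth divisors. This gives an exact Euler product, to which the fundamental lemma applies again with the same weights. This is inequality (5), and it replaces both the Selberg sieve and the contour integration.
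3. **An elementary Weyl sum bound.** Any polynomial loss in the auxiliary modulus is acceptable. Hooley's parametrisation [H] and Kloosterman's fourth-moment argument [K] therefore suffice. We prove the required bound in full in §4.

## 2. Preliminaries

Write $e(t)=e^{2\pi it}$. A positive integer is *$z$-rough* if all its prime factors exceed $z$, and *$z$-smooth* if none does. Theorems A and B use three textbook facts.

**The fundamental lemma** ([IK, Lemma 6.3], [FI, Lemma 6.8]). Given $\kappa\ge1$ and $\varepsilon>0$, there is $L=L(\kappa,\varepsilon)\ge1$ with the following property. For every $z\ge2$ there are real weights $|\lambda_d^\pm|\le1$, supported on squarefree $z$-smooth $d\le z^L$, such that
$$\sum_{d\mid n}\lambda_d^-\le\mathbf 1_{n\text{ is }z\text{-rough}}\le\sum_{d\mid n}\lambda_d^+\qquad(n\ge1).$$
Moreover, for *every* multiplicative $\psi$ with $0\le\psi(p)\le\min(\kappa/p,1/2)$,
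$$\Big|\sum_d\lambda_d^\pm\psi(d)-V_\psi\Big|\le\varepsilon V_\psi,\qquad V_\psi=\prod_{p\le z}(1-\psi(p)).\tag{1}$$
In particular, if we remove $p\psi(p)$ residue classes modulo each $p\le z$, the number $S$ of surviving integers in $[1,x]$ satisfies
$$|S-xV_\psi|\le\varepsilon xV_\psi+z^{2L}.\tag{2}$$

**Mertens' theorem in progressions** ([D, Ch. 7]). For fixed coprime $c,q$ and fixed $A>1$,
$$\sum_{\substack{z<p\le z^A\\ p\equiv c\ (q)}}\frac1p\longrightarrow\frac{\log A}{\phi(q)}\qquad(z\to\infty).\tag{3}$$

**Binary quadratic forms** ([D, Ch. 6]). The integral forms of a given non-square discriminant fall into finitely many $\mathrm{SL}_2(\mathbb Z)$-classes. If such a form $Q$ takes positive values, its stabiliser acts freely on $\{Q>0\}\subset\mathbb R^2$. This action has as fundamental domain a convex half-open sector $\Sigma_Q$, on which $Q(u,v)\asymp_Q u^2+v^2$.

(For definite $Q$ the stabiliser is a finite cyclic group containing $-1$. For indefinite $Q$ it is $\pm\sigma^{\mathbb Z}$, where $\sigma$ has positive eigenvalues, and one takes the sector between a ray in $\{Q>0\}$ and its image under $\sigma$.)

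We also use a routine normalisation.

**Lemma 1.** *Let $f=\prod_{j=1}^s f_j^{a_j}$ be primitive of degree at most $k$, where the $f_j\in\mathbb Z[t]$ are distinct irreducibles with positive leading coefficients. Let $\Delta$ be the gcd of the values of $f$. Then $\Delta\mid k!$. For every positive multiple $H$ of $k!$, there are positive integers $\nu,\Delta_j$ with $\prod\Delta_j^{a_j}=\Delta$ such that each*
$$F_j(t)=f_j(\nu+\Delta Ht)/\Delta_j$$
*has positive integer coefficients and is congruent modulo $H$ to a constant $c_j$ coprime to $H$. The product $F_1\cdots F_s$ has no fixed prime divisor.*

*Proof.* Newton's formula writes $f$ as a combination of the $\binom ti$, $i\le k$, with coefficients divisible by $\Delta$. So $\Delta$ divides every coefficient of $k!f$, and hence $\Delta\mid k!$.

By the Chinese remainder theorem, choose a large $\nu$ with $(f(\nu)/\Delta,H)=1$. Let $\Delta_j$ be the part of $f_j(\nu)$ composed of primes dividing $H$. Then $\prod\Delta_j^{a_j}=\Delta$, the constant term of $F_j$ is coprime to $H$, and its other coefficients are multiples of $H$. All are positive because $\nu$ is large. Finally, modulo a prime $p\nmid H$ the product $F_1\cdots F_s$ is a nonzero polynomial of degree at most $k<p$. ∎

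Fix the weight
$$w(t)=3\Big(\frac{\sin(\pi t/2)}{\pi t/2}\Big)^2,\qquad\text{whose Fourier transform is}\qquad \widehat w(\xi)=6\max(0,1-2|\xi|).$$
It is non-negative, and at least $1$ on $[0,1]$. The following estimate is proved in §4.

**Proposition 2.** *Let $g\in\mathbb Z[t]$ be irreducible of degree $1$ or $2$, with positive coefficients. Let $x$ be large, let $q\le x^{1/3}$, and let $E\subset\mathbb Z^2$ be a union of residue classes modulo $q$. Put*
$$\mathcal N_m=\{n\in\mathbb Z:\ m\mid g(n),\ (m,n)\in E\},$$
*and let $\operatorname{dens}\mathcal N_m$ be the density of this periodic set. Then*
$$\sum_{1<m\le\sqrt{g(x)}}\Big(\sum_{n\in\mathcal N_m}w(n/x)-6x\operatorname{dens}\mathcal N_m\Big)\ll_g q^5x^{9/10}.$$

## 3. Proof of Theorem A

Put
$$\varepsilon=\frac1{100k},\qquad L=L(2k,\varepsilon),\qquad\delta=\frac1{400kL},$$
and choose $h_0$ so that $\phi(h)\ge4/(\varepsilon\delta^3)$ for all $h>h_0$. These constants depend only on $k$.

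Fix $f$ and $h>h_0$. We may discard repeated factors, so that $f=f_1\cdots f_s$. Apply Lemma 1, where now $\Delta=1$, with $H=(4k)!\,h\,|\mathrm{Res}(f,f')|$. Rename $F_j$ as $f_j$, and $f(\nu+Ht)$ as $f$. Let $\rho(m)$ and $\rho_j(m)$ count the roots of $f$ and $f_j$ modulo $m$. Then:

- $f_j(n)\equiv c_j\pmod h$ for all $n$, with $(c_j,h)=1$;
- $\rho(p)\le k$ for all $p$, and $\rho(p)=0$ for $p\le4k$;
- all roots modulo primes are simple, so $\rho_j(p^i)=\rho_j(p)\le2$ for $i\ge1$.

Let $x\to\infty$; error terms may depend on $f$ and $h$. Put $z=x^{2\delta}$, so that $z^{2kL}=x^{1/100}$. "Rough" and "smooth" refer to this $z$. Put
$$V=\prod_{p\le z}\Big(1-\frac{\rho(p)}p\Big)\gg(\log x)^{-k}.$$
Call $n\in[1,x]$ a *candidate* if every $f_j(n)$ is rough and composite.

### Step 1. There are at least $xV/3$ candidates

By (2), $f(n)$ is rough for at least $(1-\varepsilon-o(1))xV$ integers $n\le x$.

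If in addition $f_j(n)$ is prime and $n>z^{2k}$, then $n$ also avoids the roots of $f_j$ modulo every prime in $(z,z^{2k}]$. For large $p$, the number $\rho_j(p)$ is $1$ if $f_j$ is linear, and $1+(D_j/p)$ if $f_j$ is quadratic of discriminant $D_j$. Since $D_j$ is not a square, in both cases (3) gives
$$\prod_{z<p\le z^{2k}}\Big(1-\frac{\rho_j(p)}p\Big)\longrightarrow\frac1{2k}.$$
By (2) with $z^{2k}$ in place of $z$, each $j$ thus excludes at most $(1+\varepsilon+o(1))xV/(2k)$ integers. The claim follows because $s\le k$ and $1-\varepsilon-\frac12(1+\varepsilon)>\frac13$.

### Step 2. Reduction to one divisor sum

Call a candidate *bad* if some $f_j(n)$ has a prime factor $p\equiv1\pmod h$. Then $f_j(n)=pr$ with $r>1$ and $r\equiv c_j\pmod h$. So $m=\min(p,r)$ is a divisor of $f_j(n)$ satisfying
$$1<m\le\sqrt{f_j(x)},\qquad m\equiv c\pmod h,\tag{4}$$
where $c\in\{1,c_j\}$. Fix one of the at most $2k$ pairs $(j,c)$, and let $T$ be the number of candidates for which $f_j(n)$ has a divisor satisfying (4).

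The function $W(n)=\sum_{d\mid f(n)}\lambda_d^+$ is periodic, non-negative, and at least $1$ when $f(n)$ is rough. Let $M(m)\ge0$ be the mean value of the periodic function $W(n)\mathbf 1_{m\mid f_j(n)}$.

For each $d\le z^L\le x^{1/100}$, apply Proposition 2 with $g=f_j$, $q=hd$ and $E=\{(m,n):m\equiv c\ (h),\ d\mid f(n)\}$. Multiplying by $\lambda_d^+$ and summing gives
$$T\le\sum_{m\text{ as in }(4)}\ \sum_{\substack{n\in\mathbb Z\\ m\mid f_j(n)}}W(n)\,w(n/x)=6x\sum_{m\text{ as in }(4)}M(m)+O(x^{24/25}).$$

### Step 3. The main term

The key inequality is
$$V\le M(1)\le\sum_{m\text{ smooth}}M(m)\le(1+\varepsilon)V.\tag{5}$$
The first bound holds because $V$ is the density of the $n$ with $f(n)$ rough, and the second is trivial. For the third, put
$$Z_p=\sum_{i\ge0}\frac{\rho_j(p^i)}{p^i}=1+\frac{\rho_j(p)}{p-1},\qquad Z=\prod_{p\le z}Z_p,\qquad \psi(p)=\frac{Z_p-1+\rho(p)/p}{Z_p}.$$
For squarefree smooth $d$, the Chinese remainder theorem gives
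$$\sum_{m\text{ smooth}}\operatorname{dens}\{n:\ d\mid f(n),\ m\mid f_j(n)\}=Z\prod_{p\mid d}\psi(p).$$
Indeed, imposing $p\mid f(n)$ changes the term $i=0$ of $Z_p$ from $1$ to $\rho(p)/p$ and leaves the other terms unchanged.

We have $0\le\psi(p)\le(\rho_j(p)+\rho(p))/p\le\min(2k/p,1/2)$. Extending $\psi$ multiplicatively, we obtain from (1)
$$\sum_{m\text{ smooth}}M(m)=Z\sum_d\lambda_d^+\psi(d)\le(1+\varepsilon)\prod_{p\le z}Z_p(1-\psi(p))=(1+\varepsilon)V.$$
This proves (5).

Now write each $m$ in (4) as $m_1m_2$, with $m_1$ smooth and $m_2$ rough. By the Chinese remainder theorem, $M(m)=M(m_1)\rho_j(m_2)/m_2$. Since $m>1$, the terms with $m_2=1$ contribute at most $\varepsilon V$, by (5).

For the other terms, fix $m_1$ and write $m_2=pm'$ with $p$ prime. Then $\rho_j(m_2)\le2\rho_j(m')$, and all prime factors of $m_2$ lie in $(z,x^2]=(z,z^{1/\delta}]$. Given $m'$, condition (4) confines $p$ to one reduced class modulo $h$. So by (3), for large $x$ and uniformly in $m_1$,
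$$\sum_{m_2>1}\frac{\rho_j(m_2)}{m_2}\le\frac{2\log(1/\delta)+o(1)}{\phi(h)}\prod_{z<p\le z^{1/\delta}}\Big(1+\frac2{p-1}\Big)\le\frac{2}{\delta^3\phi(h)}\le\frac\varepsilon2 .$$
Summing over $m_1$ with (5), these terms also contribute at most $\varepsilon V$.

### Conclusion

We have shown that $T\le(12\varepsilon+o(1))xV$. Hence there are at most $(24k\varepsilon+o(1))xV<xV/4$ bad candidates. At least $xV/12$ candidates remain, and this number tends to infinity.

For each of them, every prime factor of $f(n)$ is $\not\equiv1\pmod h$ and exceeds $x^{2\delta}\ge(\nu+Hn)^\delta$. Since $\nu+Hn$ is the argument of the original polynomial, Theorem A follows. ∎

## 4. Proof of Proposition 2

A bar denotes an inverse modulo $c$. The first lemma is Kloosterman's classical argument [K], followed by completion of the sum.

**Lemma 3.** *Let $c,N\ge1$ and $\beta,u_0$ be integers, and let $I$ be an interval of length at most $U$. Then, with an absolute implied constant,*
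$$\sum_{\substack{u\in I,\ (u,c)=1\\ u\equiv u_0\ (N)}}e(\beta\bar u/c)\ll(\beta,c)^{1/4}c^{4/5}(1+U/c).$$

*Proof.* Let $K(\alpha,\beta)=\sum_y e((\alpha y+\beta\bar y)/c)$, summed over the units modulo $c$. Then $\sum_{\alpha,\beta\bmod c}|K(\alpha,\beta)|^4$ is $c^2$ times the number of solutions in units of
$$y_1+y_2\equiv y_3+y_4,\qquad \bar y_1+\bar y_2\equiv\bar y_3+\bar y_4\pmod c.$$
Eliminating $y_4$ gives $c\mid(y_1+y_2)(y_3-y_1)(y_3-y_2)$. So the three factors are divisible by $c_1,c_2,c_3$ respectively, for one of the $\tau_3(c)$ factorisations $c=c_1c_2c_3$. Each factorisation allows $c^2$ triples of factors modulo $c$, and each triple comes from at most two $(y_1,y_2,y_3)$. The fourth moment is therefore at most $2\tau_3(c)c^4$.

For units $t$ we have $K(\alpha,\beta)=K(\alpha t,\beta\bar t)$, and $\beta\bar t$ takes $\phi(c/(\beta,c))$ values. Hence $K(\alpha,\beta)\ll_\eta(\beta,c)^{1/4}c^{3/4+\eta}$ for every $\eta>0$.

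Finally, write
$$\mathbf 1_{(u,c)=1}\,e(\beta\bar u/c)=\frac1c\sum_{\alpha\bmod c}K(\alpha,\beta)e(-\alpha u/c),$$
and write $\mathbf 1_{u\equiv u_0\,(N)}$ as an average of additive characters. The lemma follows since, uniformly in real $\theta$,
$$\frac1c\sum_{\alpha\bmod c}\Big|\sum_{u\in I}e\big((\theta-\alpha/c)u\big)\Big|\ll U/c+\log2c.\qquad∎$$

The next lemma follows Hooley's method [H]. Congruence conditions are handled simply by fixing a matrix modulo $N$. In the notation of Proposition 2, the set $\mathcal N_m$ has period $qm$. Put
$$S_r(m)=\sum_{n\in\mathcal N_m\bmod qm}e\Big(\frac{rn}{qm}\Big).$$

**Lemma 4.** *If $g$ is quadratic, $r$ is a nonzero integer and $R\ge1$, then*
$$\sum_{m\le R}S_r(m)\ll_g|r|\,q^4R^{9/10}.$$

*Proof.* Write $g(t)=at^2+bt+g(0)$, let $D$ be its discriminant, and put $N=aq$.

*Parametrisation.* To a pair $m\ge1$, $n\in\mathcal N_m$ attach the form $AX^2+BXY+CY^2$ with
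$$A=m,\qquad B=2an+b,\qquad C=a\,g(n)/m.$$
This is a bijection onto the integral forms of discriminant $D$ with $A>0$ and
$$B\equiv b\ (2a),\qquad a\mid C,\qquad \big(A,(B-b)/(2a)\big)\in E.\tag{6}$$
Each form of discriminant $D$ with $A>0$ is uniquely $Q(uX+u'Y,\,vX+v'Y)$, where $Q=A_0X^2+B_0XY+C_0Y^2$ is one of finitely many class representatives and
$$\gamma=\begin{pmatrix}u&u'\\ v&v'\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z),\qquad(u,v)\in\Sigma_Q.$$
Explicitly,
$$A=Q(u,v),\qquad B=B_0+2(A_0uu'+B_0vu'+C_0vv'),\qquad C=Q(u',v').$$
Thus (6) depends only on $Q$ and on $\gamma$ modulo $N$. Replacing $n$ by $n+qm$ adds $N$ times the first column of $\gamma$ to the second.

Fix $Q$ and a class $\gamma_0\in\mathrm{SL}_2(\mathbb Z/N\mathbb Z)$ satisfying (6), with entries $u_0,u_0',v_0,v_0'$. There are $O(N^3)$ choices, so it suffices to show that each contributes $O(|r|NR^{9/10})$.

Every coprime pair $(u,v)\equiv(u_0,v_0)\pmod N$ is the first column of some $\gamma\equiv\gamma_0$: take any completion and add a suitable multiple of the first column to the second. That multiple is unique modulo $N$. So the contribution has exactly one term for each such pair in $\Sigma_Q$ with $Q(u,v)\le R$.

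Here $|u|,|v|\ll\sqrt R$, and for fixed $v$ the variable $u$ ranges over at most two intervals. The terms with $v=0$ contribute $O(1)$.

*The phase.* From $uv'-vu'=1$ we get $vB-2v'A=-2A_0u-B_0v$. Since $A\asymp u^2+v^2$, for $v\ne0$ this gives
$$\frac n{qm}=\frac{B-b}{2NA}=\frac{v'}{Nv}+O\Big(\frac1{v^2}\Big).$$
We may therefore replace each term by $e(rv'/(Nv))$, at a total cost of $O(|r|\sqrt R)$.

Fix $v\neq0$ and write $Nv=cN_1$, where $c>0$ is the largest divisor of $Nv$ composed of primes dividing $v$. Then $|v|\le c\le N|v|$, $N_1\mid N$ and $(c,N_1)=1$. Also $(u,v)=1$ if and only if $(u,c)=1$. We have
$$v'\equiv v_0'\pmod{N_1},\qquad uv'=1+vu'\equiv1+vu_0'\pmod c,$$
and $1+vu_0'$ is a unit modulo $c$. By the Chinese remainder theorem,
$$e\Big(\frac{rv'}{Nv}\Big)=\omega\,e\Big(\frac{rt\bar u}{c}\Big),$$
where $|\omega|=1$, $(t,c)=1$, and neither $\omega$ nor $t$ depends on $u$.

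By Lemma 3, the sum over $u$ is
$$\ll|r|\big(c^{4/5}+\sqrt R\,c^{-1/5}\big)\ll|r|N\sqrt R\,|v|^{-1/5}.$$
Summing over $0<|v|\ll\sqrt R$ gives $O(|r|NR^{9/10})$, as required. ∎

*Proof of Proposition 2.* By Poisson summation in each class modulo $qm$, the expression to be bounded equals
$$\sum_{r\ne0}\frac1r\sum_{1<m\le\sqrt{g(x)}}\frac{rx}{qm}\,\widehat w\Big(\frac{rx}{qm}\Big)S_r(m).$$
Only $|r|<q\sqrt{g(x)}/x$ can contribute. If $g$ is linear there is no such $r\ne0$, because $q\le x^{1/3}$ and $x$ is large.

If $g$ is quadratic there are $O(q)$ such $r$. The function $\xi\widehat w(\xi)$ is bounded and has bounded variation, and $rx/(qm)$ is monotone in $m$. By partial summation and Lemma 4, each $r$ contributes $O(q^4x^{9/10})$. ∎

## 5. Totients

Write $v_\ell$ for the exponent of a prime $\ell$.

*Proof of Theorem B.* Fix a prime $\ell$, and define $i\ge0$ by $\ell^i\le h_0<\ell^{i+1}$. Lemma 1 with $H=\ell\,k!$ gives $f(\nu+\Delta Ht)=\Delta F(t)$, where $F$ has no fixed prime divisor and its values are coprime to $\ell\Delta$.

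Apply Theorem A to $F$ with $h=\ell^{i+1}$. Since $F(t)<t^{k+1}$ for large $t$, we obtain a value $F(t)$ with at most $(k+1)/\delta$ prime factors, each satisfying $v_\ell(p-1)\le i$. Hence
$$v_\ell(\mathcal G(f))\le v_\ell(\phi(\Delta))+\sum_{p\mid F(t)}v_\ell(p-1)\le v_\ell(\phi(k!))+i\,(k+1)/\delta.$$
As $i=v_\ell(\operatorname{lcm}(1,\dots,h_0))$, the theorem follows. ∎

We finish with the conditional theorem. Hypothesis H states that finitely many irreducible integer polynomials with positive leading coefficients, whose product has no fixed prime divisor, are simultaneously prime infinitely often. The device of forcing an auxiliary prime factor is taken from [BS].

**Theorem C** ([BS, Theorem 1]). *Assume Hypothesis H. Let $f=\prod_{j=1}^s f_j^{a_j}$ be primitive of degree $k$, with distinct irreducible $f_j$. Let $r_j$ be the number of roots of unity in the field $K_j$ generated by a root of $f_j$. Then $\phi(r_j)\mid\deg f_j$, and $\mathcal G(f)$ divides $\phi(k!)\,r_1^2\cdots r_s^2$.*

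*Proof.* The first claim holds because $\mathbb Q(\zeta_{r_j})\subset K_j$. Fix a prime $\ell$, put $m_j=\ell^{v_\ell(r_j)+1}$, and apply Lemma 1 with $H=k!\,m_1\cdots m_s$. Let $P=F_1\cdots F_s$.

Since $\zeta_{m_j}\notin K_j$, Chebotarev's theorem gives infinitely many degree-one primes of $K_j$ that do not split completely in $K_j(\zeta_{m_j})$. Thus $F_j$ has a root modulo infinitely many primes $q\not\equiv1\pmod{m_j}$.

If $c_j\equiv1\pmod{m_j}$, let $q_j$ be such a prime. Choose these primes distinct and not dividing $H\,\mathrm{Res}(P,P')$. For all other $j$ put $q_j=1$. The roots in question are simple roots of $P$, so there is $t_0$ with $q_j\mid F_j(t_0)$ and $q_j^2\nmid P(t_0)$ whenever $q_j>1$.

Put $Q=q_1\cdots q_s$ and $G_j(t)=F_j(t_0+Q^2t)/q_j\in\mathbb Z[t]$. The values of $\prod G_j$ are coprime to $Q$, and no other prime is a fixed divisor because $P$ has none. Hypothesis H gives a large $t$ for which every $p_j=G_j(t)$ is prime.

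Since $p_jq_j\equiv c_j\pmod{m_j}$, our choice of $q_j$ ensures that $p_j\not\equiv1\pmod{m_j}$. So $f$ takes the value $\Delta\prod(p_jq_j)^{a_j}$, where each prime $p_j$ or $q_j$ is coprime to $\ell\Delta$ and contributes at most $v_\ell(r_j)$ to the exponent of $\ell$ in the totient. Therefore
$$v_\ell(\mathcal G(f))\le v_\ell(\phi(k!))+2\sum_jv_\ell(r_j).\qquad∎$$

## References

[BS] J. Brüdern and K. Soundararajan, *Common divisors of totients of polynomial sequences*, arXiv:1909.10808 (2019).

[D] H. Davenport, *Multiplicative Number Theory*, 3rd ed., Graduate Texts in Mathematics 74, Springer, 2000.

[FI] J. Friedlander and H. Iwaniec, *Opera de Cribro*, AMS Colloquium Publications 57, 2010.

[H] C. Hooley, *On the number of divisors of quadratic polynomials*, Acta Math. 110 (1963), 97–114.

[IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, AMS Colloquium Publications 53, 2004.

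[K] H. D. Kloosterman, *On the representation of numbers in the form $ax^2+by^2+cz^2+dt^2$*, Acta Math. 49 (1926), 407–464.

[T] Á. Tóth, *Roots of quadratic congruences*, Internat. Math. Res. Notices 2000, no. 14, 719–739.
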